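\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A short proof that the Anick automorphism is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the Anick automorphism of $F\langle x,y,z\rangle$ is wild. It works over every field $F$, and uses only the symmetry of divided differences and a degree count for $2\times2$ matrices.
\end{abstract}

\section{Introduction}

Let $F$ be a field and $B=F\langle x,y,z\rangle$ the free associative algebra of rank three. We identify an automorphism $\varphi$ of $B$ with the triple $(\varphi(x),\varphi(y),\varphi(z))$. It is \emph{elementary} if it fixes two of the generators and sends the remaining one, $v$, to $\alpha v+g$, where $0\ne\alpha\in F$ and $g$ is a polynomial in the two fixed generators. Products of elementary automorphisms are \emph{tame}, and they form a group. All other automorphisms are \emph{wild}.

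The free associative algebra of rank two has no wild automorphisms \cite{Cz,ML}. The polynomial algebra in three variables does have them. This was shown by Shestakov and Umirbaev \cite{SU} in characteristic $0$, and recently by Kuroda \cite{Ku} in characteristic $p\ge7$. The Anick automorphism \cite[p.~343]{CohnBook}
\[
\delta=(x+z(xz-zy),\ y+(xz-zy)z,\ z)
\]
of $B$ is not covered by these results, since its abelianization is tame. Drensky and Yu \cite{DY1} showed that $\delta$ is not a product of elementary automorphisms fixing $z$. The main result of Umirbaev's paper \cite{U} is that in characteristic $0$ it is wild, and stays wild on the free metabelian algebra. The argument there depends on a presentation of the tame group of $F[x,y,z]$ \cite{Urel}, and through it on the Shestakov--Umirbaev theory.

We prove both assertions directly, over every field, without using any outside result. We have not found the case of positive characteristic in the literature; the recent paper \cite{U26} quotes the result in characteristic $0$ only.

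Two ingredients come from earlier work. The first is the Jacobian matrix of Dicks and Lewin \cite{DL}, specialized to a polynomial ring in two variables as in \cite{DY1,U}. The second is the idea of following leading forms through elementary operations, which goes back to Cohn \cite{Cohn}. What we add is the observation that the last column of the specialized Jacobian matrix consists of symmetric polynomials, and that this controls the leading forms in the inverse matrix.

Section 2 states a necessary condition for tameness (Theorem \ref{main}) and applies it to $\delta$. Section 3 proves the condition. Our theorem replaces the technical statement \cite[Theorem 2.1]{U}, which turns out to be false as stated. Section 4, which is not needed for the proof, gives a counterexample to that statement.

\section{Main results}

Let $R=F[s,t]$. We write $*$ for the automorphism of $F(s,t)$ that interchanges $s$ and $t$, and apply it to vectors and matrices entry by entry. An object fixed by $*$ is called \emph{symmetric}; the word never refers to transposition.

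Write an element $f\in B$ as
\[
f=f^\circ(z)+\sum a_{ij}z^ixz^j+\sum b_{ij}z^iyz^j+(\text{terms of degree $\ge2$ in $x,y$}),
\]
with $a_{ij},b_{ij}\in F$, and define the row
\[
\partial f=\Bigl(\ \sum a_{ij}s^it^j,\ \ \sum b_{ij}s^it^j,\ \ \frac{f^\circ(s)-f^\circ(t)}{s-t}\ \Bigr)\in R^3.
\]
Its entries are the Fox derivatives of $f$ at $x=y=0$. \emph{The third entry is always symmetric.} The map $\partial$ is $F$-linear, it sends $x,y,z$ to the standard basis of $R^3$, and the definition gives
\begin{equation}\label{leibniz}
\partial 1=0,\qquad \partial(fg)=g^\circ(t)\,\partial f+f^\circ(s)\,\partial g.
\end{equation}
Hence, for any noncommutative polynomial $g$ and any $f_1,\dots,f_m\in B$,
\begin{equation}\label{span}
\partial\bigl(g(f_1,\dots,f_m)\bigr)\in R\,\partial f_1+\dots+R\,\partial f_m.
\end{equation}

For an automorphism $\varphi=(f_1,f_2,f_3)$, let $J(\varphi)$ be the matrix with rows $\partial f_1,\partial f_2,\partial f_3$. Since $x,y,z$ are polynomials in the $f_i$, these rows span $R^3$ by \eqref{span}. So $J(\varphi)$ is invertible over $R$. Put
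\[
K(\varphi)=\text{the $2\times3$ matrix formed by the first two rows of } J(\varphi)^{-1}.
\]

For a nonzero column $p\in R^2$, let $\deg p$ be the largest total degree of its entries. The \emph{leading form} $\hat p\in R^2$ is the homogeneous component of $p$ of that degree; one of its entries may be zero. We call $p$ \emph{skew} if
\[
p\ne0\quad\text{and}\quad\det(\hat p,\hat p^{\,*})\ne0.
\]
This condition depends only on the line spanned by $\hat p$ over $F(s,t)$. A symmetric column is not skew. A column whose leading form is proportional to $(s,t)^T$ is skew, because $s^2-t^2\ne0$.

\begin{theorem}\label{main}
Let $F$ be any field. If $\varphi$ is a tame automorphism of $B$, then no column of $K(\varphi)$ is skew.
\end{theorem}

The proof is in Section 3. We first draw the consequences.

\begin{corollary}\label{anick}
Over every field, the Anick automorphism $\delta$ is wild.
\end{corollary}

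\begin{proof}
From $\delta=(x+zxz-z^2y,\ y+xz^2-zyz,\ z)$ we find
\[
J(\delta)=\begin{pmatrix}1+st&-s^2&0\\ t^2&1-st&0\\ 0&0&1\end{pmatrix},
\qquad
K(\delta)=\begin{pmatrix}1-st&s^2&0\\ -t^2&1+st&0\end{pmatrix}.
\]
The second column of $K(\delta)$ has leading form $s\,(s,t)^T$, so it is skew.
\end{proof}

Let $N$ be the commutator ideal of $B$, so that $B/N^2$ is the free metabelian associative algebra of rank three. Its elementary and tame automorphisms are defined as for $B$.

\begin{corollary}
Over every field, $\delta$ induces a wild automorphism of $B/N^2$.
\end{corollary}

\begin{proof}
Elementary automorphisms of $B/N^2$ lift to elementary automorphisms of $B$. So if the claim fails, some tame automorphism $\varphi$ of $B$ agrees with $\delta$ modulo $N^2$. Since $f^\circ=0$ for $f\in N$, formula \eqref{leibniz} gives $\partial(N^2)=0$. Thus $K(\varphi)=K(\delta)$ has a skew column, contrary to Theorem \ref{main}.
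\end{proof}

In characteristic $0$, the next statement was derived from \cite{U} by Drensky and Yu \cite{DY2}, who called it the strong Anick conjecture.

\begin{corollary}
Over every field, neither $\delta(x)$ nor $\delta(y)$ is a component of a tame automorphism of $B$.
\end{corollary}

\begin{proof}
Suppose one of them is the $i$th component of an automorphism $\varphi$. The $i$th row of $J(\varphi)$ is then one of the first two rows of $J(\delta)$; call it $(a,b,0)$. From $J(\varphi)J(\varphi)^{-1}=I_3$ we see that $(a,b)$ annihilates the $j$th column of $K(\varphi)$ for both $j\ne i$. As $K(\varphi)$ has rank two, one of these columns is nonzero. It is proportional to $(-b,a)^T$, whose leading form is $s\,(s,t)^T$ or $t\,(s,t)^T$. Proportional columns have proportional leading forms, so this column is skew and $\varphi$ is wild.
\end{proof}

\section{Jacobian matrices and elementary automorphisms}

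\begin{lemma}\label{sym}
Let $\varphi$ be any automorphism of $B$. If $K=K(\varphi)$ has two nonzero columns $p,q$ with $\det(\hat p,\hat q)\ne0$, then $K^*=K$.
\end{lemma}

\begin{proof}
Write $J=J(\varphi)=(L\mid u)$, where $u$ is the last column. Then $KL=I_2$ and $Ku=0$. Since $u^*=u$, also $K^*u=0$. Let $G=K^*L$, a $2\times2$ matrix over $R$. We have $K^*J=(G\mid0)=GKJ$, and therefore
\[
K^*=GK.
\]
The matrices $K^*$ and $K$ agree at $s=t=0$, so the constant term of $G$ is that of $KL$, namely $I_2$. It remains to show that $G$ is constant.

Let $P=(p,q)$ and $d=\deg p+\deg q$. By hypothesis, $\det P$ has degree exactly $d$. Multiplying $GP=P^*$ on the right by the adjugate of $P$ gives
\[
(\det P)\,G=
\begin{pmatrix}p_1^*&q_1^*\\ p_2^*&q_2^*\end{pmatrix}
\begin{pmatrix}q_2&-q_1\\ -p_2&p_1\end{pmatrix}.
\]
Each entry on the right has the form $\pm(p_i^*q_j-q_i^*p_j)$, and so has degree at most $d$. Hence the entries of $G$ are constants.
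\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of elementary factors. The matrix $K(\mathrm{id})=(I_2\mid0)$ has no skew column. Assume that none of the columns $k_1,k_2,k_3$ of $K(\varphi)$ is skew. Let $\sigma$ be elementary, and let $k_1',k_2',k_3'$ be the columns of $K(\varphi\sigma)$.

The triple $\varphi\sigma$ arises from $\varphi=(f_1,f_2,f_3)$ by replacing one component $f_i$ with $\alpha f_i$ plus a polynomial in the other two. By \eqref{span}, $J(\varphi\sigma)=EJ(\varphi)$, where $E$ is a matrix over $R$ that agrees with $I_3$ outside the $i$th row and has $E_{ii}=\alpha$. Thus $K(\varphi)=K(\varphi\sigma)E$, that is,
\[
k_i=\alpha k_i',\qquad k_j=k_j'+E_{ij}k_i'\quad(j\ne i).
\]

If $k_i'=0$, then $K(\varphi\sigma)=K(\varphi)$ and we are done. Otherwise $k_i'=\alpha^{-1}k_i$ is nonzero and not skew. Suppose that some $k_j'$ is skew. Then the leading forms of $k_i'$ and $k_j'$ span different lines. By Lemma \ref{sym}, $k_j'$ is symmetric, which is impossible for a skew column.
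\end{proof}

\section{A comparison with the earlier criterion}

Let $M(\varphi)$ be the upper left $2\times2$ block of $J(\varphi)$, and let $E_2(R)$ be the subgroup of $SL_2(R)$ generated by the elementary matrices. Up to transposition, Theorem 2.1 of \cite{U} asserts that in characteristic $0$ one has $M(\varphi)\in E_2(R)$ whenever $\varphi$ is tame and induces the identity on $F[x,y,z]$. (We refer throughout to the arXiv version of \cite{U}.) The following example shows that this fails over every field.

Put $X=x+z^2$, $Y=y+z^3$ and $c=XY-YX$. The chain
\begin{align*}
(x,y,z)&\to(X,Y,z)\to(X,Y,z+c)\\
&\to\theta=\bigl(X-(z+c)^2,\ Y-(z+c)^3,\ z+c\bigr)
\end{align*}
consists of five elementary steps, so $\theta$ is tame. Since $c$ is a commutator, $\theta$ induces the identity on $F[x,y,z]$. Let $a=s+t$ and $b=s^2+st+t^2$. By \eqref{leibniz},
\[
\partial c=(t-s)(b,-a,0),\qquad
\partial\theta(x)=\partial x-a\,\partial c,\qquad
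\partial\theta(y)=\partial y-b\,\partial c,
\]
and so
\[
M(\theta)=\begin{pmatrix}1+(s-t)ab&-(s-t)a^2\\ (s-t)b^2&1-(s-t)ab\end{pmatrix}.
\]

This matrix is not in $E_2(R)$, by the following standard argument (cf.\ \cite{Cohn}). Say that a column has \emph{type $a/b$} if its entries are nonzero and their highest homogeneous components, taken separately, have ratio $a/b$. Since neither of $a,b$ divides the other, both entries of such a column are nonconstant. Suppose that one column of a matrix in $SL_2(R)$ has type $a/b$. Then the other column has no zero entry, and the highest components of the two products in the determinant must cancel. So the other column has type $a/b$ too. An elementary column operation leaves one column unchanged, and hence preserves the property of having columns of type $a/b$. The matrix $M(\theta)$ has this property and $I_2$ does not.

The gap in \cite{U} is in the induction proving Lemma 4.3. There the divisibility $\mu\mid\nu$ is inferred from an equation $\nu=\lambda_1\mu$, although $\lambda_1$ is only known to lie in the localization at $\mu$. Section 2 above establishes the conclusions of \cite{U} about $\delta$ independently of that lemma. Theorem 2.1 of \cite{U} is also used there, in Corollary 2.2, to classify the tame automorphisms $(f,g,z)$ with $f,g$ linear in $x,y$. We neither prove nor disprove that classification.

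\end{document}
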